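\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}[1]{B^{(#1)}}
\newcommand{\q}[1]{q^{(#1)}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dbar}{\bar{\partial}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title[Partial data for the magnetic Schr\"odinger operator]
{A short proof of uniqueness for the magnetic Schr\"odinger operator on admissible manifolds from partial boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}
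\subjclass[2020]{Primary: 35R30; Secondary: 35J25, 58J32.}
\keywords{Inverse problems, Calder\'on problem, partial data, magnetic Schr\"odinger operator, Carleman estimate.}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bhattacharyya: on an admissible manifold, the magnetic field and a bounded electric potential are determined by Dirichlet data supported near one face of the boundary and Neumann data measured near the opposite face. The negative order Carleman estimate on which the earlier proof rests is replaced by Caccioppoli's inequality. No pseudodifferential operators or reflected waves are used, and the manifold need not be simply connected.
\end{abstract}

\maketitle

\section{Introduction and main result}

This article gives a short proof of the main theorem of \cite{Bh}, a uniqueness result for the magnetic Schr\"odinger operator in which both the inputs and the measurements are confined to parts of the boundary. We begin with the geometry.

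\begin{definition}[Simple manifold]
A compact Riemannian manifold $(M_0,g_0)$ with strictly convex boundary is \textbf{simple} if each map $\exp_\omega$, $\omega\in M_0$, takes its domain diffeomorphically onto $M_0$.
\end{definition}

\begin{definition}[Admissible manifold \cite{DKSaU}]
A compact Riemannian manifold $(M,g)$ with smooth boundary and of dimension $n\geq3$ is \textbf{admissible} if
\[
M\subset\R\times M_0,\qquad g=c\,(dx_1^2+g_0),
\]
where $(M_0,g_0)$ is simple of dimension $n-1$ and $c\in C^\infty(M)$ is positive.
\end{definition}

A simple manifold is diffeomorphic to a closed ball and lies in the interior of a larger simple manifold \cite[Chapter 3]{PSU}. We may therefore assume that $M\subset N:=\R\times M_0^{\mathrm{int}}$. Points of $N$ are written $(x_1,x')$.

Let $B$ be a smooth complex 1-form on $M$, let $q\in L^\infty(M;\CC)$, and put $d_B=d+iB$. The magnetic Schr\"odinger operator is
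\begin{equation}\label{operator}
\cL_{B,q}u=d_{\overline B}^*d_Bu+qu=-\Delta_gu-2i\langle B,du\rangle+\tilde qu,
\end{equation}
where $\tilde q=q-i\dv B+\langle B,B\rangle$. Here $\langle\cdot,\cdot\rangle$ is the complex bilinear extension of $g$, while $|\cdot|$ will denote the Hermitian norm.

Let $\nu$ be the outer unit normal, and fix open sets $\Gamma_D,\Gamma_N\subset\partial M$ with
\[
\Gamma_D\supset\partial_+M=\{\partial_\nu x_1\geq0\},\qquad
\Gamma_N\supset\partial_-M=\{\partial_\nu x_1\leq0\}.
\]
The boundary data are
\[
\mathcal C^{\Gamma_D,\Gamma_N}_{B,q}=\bigl\{(u|_{\Gamma_D},d_Bu(\nu)|_{\Gamma_N}):
u\in H^1(M),\ \cL_{B,q}u=0,\ \supp(u|_{\partial M})\subset\Gamma_D\bigr\}.
\]

\begin{lemma}[Gauge invariance]\label{gauge}
If $p\in C^\infty(M)$ and $e^{ip}=1$ on $\partial M$, then $\cL_{B+dp,q}$ and $\cL_{B,q}$ have the same Dirichlet eigenvalues and the same boundary data.
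\end{lemma}

\begin{proof}
We have $d_B(e^{ip}u)=e^{ip}d_{B+dp}u$ and $\cL_{B,q}(e^{ip}u)=e^{ip}\cL_{B+dp,q}u$.
\end{proof}

\begin{theorem}\label{main}
Let $(M,g)$ be admissible. For $j=1,2$, let $\B j$ be a smooth complex 1-form and let $\q j\in L^\infty(M;\CC)$. Suppose that $\B1=\B2$ on $\partial M$ and that $0$ is not a Dirichlet eigenvalue of either $\cL_{\B j,\q j}$. If
\[
\mathcal C^{\Gamma_D,\Gamma_N}_{\B1,\q1}=\mathcal C^{\Gamma_D,\Gamma_N}_{\B2,\q2},
\]
then $d\B1=d\B2$ and $\q1=\q2$. Moreover, $\B1-\B2=dp$ for some $p\in C^\infty(M)$ with $e^{ip}=1$ on $\partial M$.
\end{theorem}

For simply connected $M$, the first conclusion is the theorem of \cite{Bh}. There $p$ is made to vanish on $\partial M$ by subtracting a constant, which tacitly requires $\partial M$ to be connected: on a spherical shell, $p$ can be $0$ near one sphere and $2\pi$ near the other. Our proof covers disconnected boundaries. Remark \ref{noboundary}, which is not needed for the theorem, also removes the assumption that $\B1=\B2$ on $\partial M$.

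The subject goes back to Calder\'on \cite{Ca} and to Sylvester and Uhlmann \cite{SyU}. With full data, magnetic potentials were treated in \cite{Sun,NSU} on Euclidean domains and in \cite{DKSaU,KU} on admissible manifolds. Bukhgeim and Uhlmann \cite{BU} used a Carleman estimate to restrict the Neumann data. For $B=0$, both kinds of data were restricted by Kenig, Sj\"ostrand and Uhlmann \cite{KSU}, and on manifolds by Kenig and Salo \cite{KS}. The magnetic results \cite{DKSjU,Se,SY} restrict only the Neumann data. Chung \cite{Ch} restricted both on Euclidean domains, and \cite{Bh} carries his method over to admissible manifolds.

Recently C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU}, building on \cite{OAI}, obtained uniqueness on general manifolds from an arbitrary boundary patch, by a continuation theory for Green kernels; see also \cite{FK}. Their uniqueness statements assume either that the electric potentials are smooth or that the magnetic potential is known, so they do not contain Theorem \ref{main}. We do not use them.

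The difficulty faced in \cite{Ch,Bh} is the following. The Carleman estimate with boundary terms produces solutions that vanish on part of the boundary, but it controls them only in $L^2$, whereas the integral identity contains their gradients. Both papers therefore prove an $H^{-1}$ Carleman estimate that retains the boundary condition. This requires flattening the boundary, splitting frequencies and factorizing the operator pseudodifferentially, and it is the longest part of each paper.

Our observation is that this estimate is unnecessary. The gradient of a solution enters the identity only through $\langle\B1-\B2,du\rangle$, and \emph{Caccioppoli's inequality with $|\B1-\B2|$ as the cutoff} bounds this term by a weighted $L^2$ norm of $u$. Apart from textbook facts, the only result we quote is the injectivity of the geodesic ray transform on simple manifolds (Theorem \ref{xray}). The proof in \cite{Bh} quotes the attenuated version of that result.

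The other ingredients are shortened forms of known arguments. The convexified weight comes from \cite{KSU,DKSjU}, although we use a Rellich identity in place of the commutator computation. The construction of solutions by duality comes from \cite{KSU}, and the use of the boundary term to avoid a reflected wave comes from \cite{KS}. We arrange the duality as in Runge approximation (compare \cite{AU,RS}), so that the solutions lie in $H^2$. The amplitudes are those of \cite{DKSaU}. Removing their exponential factor by complex analysis is an idea from \cite{ER,DKSjU}. Lemma \ref{moments} is a version of the Taylor expansion in the attenuation used in \cite{DKLS,KS,Ce,KU}.

Section \ref{s:carleman} proves the Carleman estimate and Section \ref{s:cgo} constructs the solutions. These are inserted into an integral identity in Section \ref{s:identity}, and the coefficients are recovered in Section \ref{s:recovery}.

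\section{Carleman estimate with a boundary term}\label{s:carleman}

We write $\cL=\cL_{B,q}$, and $\|\cdot\|$, $\|\cdot\|_{\partial M}$ for the norms of $L^2(M)$, $L^2(\partial M)$. If $\Delta$ is the Laplacian of either $g$ or $dx_1^2+g_0$, then \eqref{operator} gives the pointwise bound
\begin{equation}\label{pointwise}
|\Delta u|\leq C\bigl(|\cL u|+|du|+|u|\bigr).
\end{equation}

\begin{lemma}[Caccioppoli's inequality]\label{cacc}
Let $\chi\geq0$ be Lipschitz, let $u\in H^2(M)$, and suppose that $\chi u=0$ on $\partial M$. Then, with $C$ independent of $\chi$ and $u$,
\[
\|\chi\,du\|\leq C\bigl(\|\chi\cL u\|+\|(\chi+|d\chi|)u\|\bigr).
\]
\end{lemma}

\begin{proof}
Put $K=\|(\chi+|d\chi|)u\|$. Integrating $-\Delta_gu$ against $\chi^2\bar u\in H^1_0(M)$ and using \eqref{pointwise}, we get
\[
\|\chi\,du\|^2\leq K\|\chi\Delta_gu\|+2K\|\chi\,du\|
\leq CK\bigl(\|\chi\cL u\|+\|\chi\,du\|+K\bigr).
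\]
Young's inequality finishes the proof.
\end{proof}

\begin{proposition}\label{carleman}
Let $\phi=\pm x_1$, and let $\Gamma\subset\partial M$ be an open set containing $\{\partial_\nu\phi\geq0\}$. There is $C$ such that, for all large $\tau$ and all $w\in H^2(M)\cap H^1_0(M)$ with $\partial_\nu w=0$ on $\Gamma$,
\begin{equation}\label{carl}
\tau\|e^{\tau\phi}w\|+\tau^{1/2}\|e^{\tau\phi}\partial_\nu w\|_{\partial M}\leq C\|e^{\tau\phi}\cL w\|.
\end{equation}
\end{proposition}

\begin{proof}
By reflection we may take $\phi=x_1$. In this proof $\Delta$, $\nu$ and all integrals refer to the metric $dx_1^2+g_0$, which changes the terms of \eqref{carl} only by bounded factors. By compactness, $\nu_1:=\partial_\nu x_1\leq-\delta$ on $\partial M\setminus\Gamma$ for some $\delta>0$.

Let $\psi=\tau x_1+\kappa x_1^2/2$, where $\kappa>0$ will be chosen below and $\tau\geq1$ is so large that $\tau/2\leq\psi'\leq2\tau$ on $M$. For $W=e^\psi w$ we have
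\[
-e^\psi\Delta w=-\Delta W+2\psi'\partial_1W-(\psi'^2-\kappa)W.
\]
Multiply by $\partial_1\overline W$, take real parts and integrate. The metric is independent of $x_1$, and $dW$ is normal along $\partial M$, so the first term contributes
\[
\frac12\int_M\partial_1|dW|^2-\int_{\partial M}\nu_1|\partial_\nu W|^2
=-\frac12\int_{\partial M}\nu_1|\partial_\nu W|^2.
\]
Integrating the last term by parts as well, we obtain
\begin{align*}
-\re\int_Me^\psi\Delta w\,\partial_1\overline W
&=\int_M\psi'\bigl(2|\partial_1W|^2+\kappa|W|^2\bigr)-\frac12\int_{\partial M}\nu_1|\partial_\nu W|^2\\
&\geq\tau\|\partial_1W\|^2+\frac{\kappa\tau}2\|W\|^2+\frac\delta2\|\partial_\nu W\|_{\partial M}^2.
\end{align*}
The left side is at most $\tau\|\partial_1W\|^2+(4\tau)^{-1}\|e^\psi\Delta w\|^2$. Hence
\[
2\kappa\tau^2\|W\|^2+2\delta\tau\|\partial_\nu W\|^2_{\partial M}
\leq\|e^\psi\Delta w\|^2
\leq C_0\bigl(\|e^\psi\cL w\|^2+\tau^2\|W\|^2\bigr).
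\]
The last step uses \eqref{pointwise} and Lemma \ref{cacc} with $\chi=e^\psi$, so $C_0$ is independent of $\kappa$ and $\tau$. Choose $\kappa=C_0$ and absorb the last term. Since $\psi-\tau x_1$ is bounded independently of $\tau$, this proves \eqref{carl}.
\end{proof}

\section{Construction of the solutions}\label{s:cgo}

For an open set $\Gamma\subset\partial M$, consider the linear space
\[
\cS_{B,q}(\Gamma)=\{u\in H^2(M):\cL_{B,q}u=0,\ \supp(u|_{\partial M})\subset\Gamma\}.
\]
The transpose of $\cL_{B,q}$ is $\cL_{-B,q}$. For $U\in H^2(M)$ and $w\in H^2(M)\cap H^1_0(M)$, Green's formula reads
\begin{equation}\label{green}
\int_MU\,\cL_{-B,q}w\,dV=\int_Mw\,\cL_{B,q}U\,dV-\int_{\partial M}U\,\partial_\nu w\,dS.
\end{equation}
If $0$ is not a Dirichlet eigenvalue of $\cL_{B,q}$, then both $\cL_{\pm B,q}$ map $H^2\cap H^1_0$ bijectively onto $L^2$, by the Fredholm alternative and elliptic regularity.

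Fix $\omega\in\partial M_0$, and let $\Theta$ be the open hemisphere of inward unit vectors at $\omega$. Use polar coordinates $x'=\exp_\omega(r\theta)$ on $M_0^{\mathrm{int}}$, and put
\[
z=x_1+ir,\qquad\dbar=\tfrac12(\partial_1+i\partial_r),\qquad
B_{\bar z}=\tfrac12\bigl(B(\partial_1)+iB(\partial_r)\bigr).
\]
The coordinates $(z,\theta)$ identify $N$ with an open subset of $\CC\times\Theta$. Define $m>0$ on $M$ by $dV=c\,m\,dx_1\,dr\,d\theta$. By the Gauss lemma, $\nabla z=2c^{-1}\dbar$. Thus $\langle dz,dz\rangle=0$ and $\Delta_gz=2c^{-1}\dbar\log m$, and so
\begin{equation}\label{conjugated}
e^{\mp\tau z}\cL_{B,q}(e^{\pm\tau z}a)=\cL_{B,q}a\mp\frac{4\tau}{c\sqrt m}\,(\dbar+iB_{\bar z})(\sqrt m\,a).
\end{equation}

To make the last term vanish we use the Cauchy transform
\[
Tf(z,\theta)=\frac1\pi\int_{\CC}\frac{f(\zeta,\theta)}{z-\zeta}\,d^2\zeta
\]
of a bounded function $f$ with compact support in $\CC\times\Theta$. For each $\theta$, it is the unique continuous solution of $\dbar(Tf)=f$ that tends to $0$ as $|z|\to\infty$. It is smooth in $(z,\theta)$ when $f$ is.

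\begin{proposition}\label{cgo}
Suppose that $0$ is not a Dirichlet eigenvalue of $\cL_{B,q}$, and let $\phi=\pm x_1$ and $\Gamma$ be as in Proposition \ref{carleman}. Let $A$ be a smooth compactly supported extension of $B$ to $N$, let $H\in C^\infty(M)$ satisfy $\dbar H=0$, and put
\[
a=m^{-1/2}e^{-iTA_{\bar z}}H.
\]
Then for all large $\tau$ the space $\cS_{B,q}(\Gamma)$ contains a function
\[
u=e^{\pm\tau z}(a+R),\qquad\|R\|=O(\tau^{-1/2}).
\]
\end{proposition}

\begin{proof}
Let $U=e^{\pm\tau z}a$, so that $\cL_{B,q}U=e^{\pm\tau z}\cL_{B,q}a$ by \eqref{conjugated}. We must show that the distance from $U$ to $\cS_{B,q}(\Gamma)$, in the norm $\|e^{-\tau\phi}\,\cdot\,\|$, is $O(\tau^{-1/2})$. By Hilbert space duality, this distance is the supremum of $|\int_MUF\,dV|$ over all $F\in L^2(M)$ such that
\[
\|e^{\tau\phi}F\|\leq1,\qquad\int_MuF\,dV=0\quad\text{for all }u\in\cS_{B,q}(\Gamma).
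\]
Write such an $F$ as $\cL_{-B,q}w$ with $w\in H^2\cap H^1_0$. By \eqref{green}, $\int_{\partial M}u\,\partial_\nu w\,dS=0$ for all $u\in\cS_{B,q}(\Gamma)$. The traces of these $u$ include $C_c^\infty(\Gamma)$, so $\partial_\nu w=0$ on $\Gamma$. Now \eqref{green} and Proposition \ref{carleman}, applied to $\cL_{-B,q}$, give
\[
\Bigl|\int_MUF\,dV\Bigr|
\leq\|\cL_{B,q}a\|\,\|e^{\tau\phi}w\|+\|a\|_{\partial M}\|e^{\tau\phi}\partial_\nu w\|_{\partial M}
\leq C\tau^{-1/2}.\qedhere
\]
\end{proof}

\section{The integral identity}\label{s:identity}

From now on we assume the hypotheses of Theorem \ref{main}. Let $\beta=\B1-\B2$, extended by zero outside $M$.

\begin{proposition}\label{identity}
If $u\in\cS_{\B1,\q1}(\Gamma_D)$ and $v\in\cS_{-\B2,\q2}(\Gamma_N)$, then
\begin{equation}\label{id}
\int_M\bigl(2i\langle\beta,du\rangle-(\tilde q^{(1)}-\tilde q^{(2)})u\bigr)v\,dV=0.
\end{equation}
\end{proposition}

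\begin{proof}
Let $u_2\in H^2(M)$ solve $\cL_{\B2,\q2}u_2=0$ with $u_2=u$ on $\partial M$, and put $w=u-u_2$. Since the data agree and $\beta(\nu)=0$, we have $\partial_\nu w=0$ on $\Gamma_N$. Hence $v\,\partial_\nu w=0$ on all of $\partial M$, and \eqref{green} gives $\int_Mv\,\cL_{\B2,\q2}w\,dV=0$. This is \eqref{id}, because $\cL_{\B2,\q2}w=(\cL_{\B2,\q2}-\cL_{\B1,\q1})u$.
\end{proof}

Choose smooth compactly supported extensions $A^{(j)}$ of $\B j$ to $N$, and put $A=A^{(1)}-A^{(2)}$. Fix $\omega$ and a function $H\in C^\infty(M)$ with $\dbar H=0$. Apply Proposition \ref{cgo} to $\cL_{\B1,\q1}$ with $\phi=x_1$ and $\Gamma=\Gamma_D$. Apply it again to $\cL_{-\B2,\q2}$ with $\phi=-x_1$, $\Gamma=\Gamma_N$ and $1$ in place of $H$. We obtain solutions to which \eqref{id} applies:
\begin{equation}\label{pair}
\begin{gathered}
u=e^{\tau z}(a_1+R_1),\qquad v=e^{-\tau z}(a_2+R_2),\qquad\|R_j\|=O(\tau^{-1/2}),\\
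a_1a_2\,dV=c\,e^{-iTA_{\bar z}}H\,dx_1\,dr\,d\theta.
\end{gathered}
\end{equation}

\begin{proposition}\label{exterior}
For each $\omega\in\partial M_0$, the function $\Phi=T\beta_{\bar z}$ satisfies $e^{i\Phi}=1$ almost everywhere in $(\CC\times\Theta)\setminus M$.
\end{proposition}

\begin{proof}
The function $\chi=|\beta|e^{-\tau x_1}$ is Lipschitz and vanishes on $\partial M$. Lemma \ref{cacc} therefore gives the key bound
\begin{equation}\label{key}
\|e^{-\tau z}\langle\beta,du\rangle\|\leq\|\chi\,du\|\leq C\tau\|e^{-\tau x_1}u\|=O(\tau).
\end{equation}
So $R_2$ contributes only $O(\tau^{1/2})$ to the first term of \eqref{id}, and the second term is $O(1)$. In what remains we integrate by parts, using $\beta(\nu)=0$:
\begin{align*}
O(\tau^{1/2})&=\int_M\langle\beta,du\rangle e^{-\tau z}a_2\,dV\\
&=\int_M(a_1+R_1)\bigl(\tau a_2\langle\beta,dz\rangle-\dv(a_2\beta)\bigr)\,dV.
\end{align*}
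Divide by $\tau$ and let $\tau\to\infty$. Since $\langle\beta,dz\rangle=2c^{-1}\beta_{\bar z}$, we get the first of the two identities
\[
\int_M\beta_{\bar z}\,e^{-iTA_{\bar z}}H\,dx_1\,dr\,d\theta=0,\qquad
e^{-iTA_{\bar z}}-1=-iT\bigl(A_{\bar z}\,e^{-iTA_{\bar z}}\bigr).
\]
The second holds because its two sides have the same $\dbar$ derivative and vanish at infinity.

Now multiply the extensions $A^{(j)}$ by cutoffs that equal $1$ on $M$ and decrease to the indicator function of $M$. Then $A\to\beta$ and $TA_{\bar z}\to\Phi$, pointwise and boundedly. Dominated convergence yields
\begin{equation}\label{limit}
\int_M\beta_{\bar z}\,e^{-i\Phi}H\,dx_1\,dr\,d\theta=0,\qquad
e^{-i\Phi}-1=-iT\bigl(\beta_{\bar z}\,e^{-i\Phi}\bigr).
\end{equation}

Finally, fix $z_0\in\CC$, and let $b$ be a smooth function with compact support in the open set $\{\theta:(z_0,\theta)\notin M\}$. Then $H=b(\theta)/(z_0-z)$ is smooth on $M$ and $\dbar H=0$. For this $H$, the two identities \eqref{limit} combine to give
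\[
\int_\Theta b(\theta)\bigl(e^{-i\Phi(z_0,\theta)}-1\bigr)\,d\theta=0.
\]
As $z_0$ and $b$ are arbitrary, the proposition follows.
\end{proof}

\section{Recovering the coefficients}\label{s:recovery}

We use the following classical theorem. It goes back to Mukhometov \cite{Mu} and to Anikonov and Romanov \cite{AR}; for $L^2$ fields see Stefanov and Uhlmann \cite{StU}, and also \cite{AS}.

\begin{theorem}\label{xray}
Let $f$ be a function and $\alpha$ a 1-form, both of class $L^2$, on a simple manifold $M_0$ of dimension at least two. Suppose that
\[
\int\bigl(f(\gamma(r))+\alpha(\dot\gamma(r))\bigr)\,dr=0
\]
along the maximal geodesic $\gamma(r)=\exp_\omega(r\theta)$, for almost every inward unit vector $(\omega,\theta)$ at $\partial M_0$. Then $f=0$ and $\alpha=d\sigma$ for some $\sigma\in H^1_0(M_0)$.
\end{theorem}

The references treat functions and 1-forms separately. This is equivalent, since reversing $\gamma$ changes the sign of the second term only.

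\begin{lemma}\label{moments}
Let $F$ be a function and $\beta$ a 1-form, both bounded and compactly supported in $N$.
\begin{enumerate}
\item[(a)] Suppose that for every $\omega\in\partial M_0$ and every integer $k\geq0$,
\[
\int_{\CC}F\,z^k\,dx_1\,dr=0\quad\text{for almost every }\theta.
\]
Then $F=0$.
\item[(b)] If the same holds with $\beta_{\bar z}$ in place of $F$, then $\beta=dp$ for a Lipschitz function $p$ with compact support in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define the moments $\mu_kF(x')=\int x_1^kF(x_1,x')\,dx_1$.

(a) Suppose that $\mu_jF=0$ for all $j<k$. When we expand $z^k=(x_1+ir)^k$ in the hypothesis, only $x_1^k$ contributes. Thus $\mu_kF$ integrates to zero along almost every geodesic, and it vanishes by Theorem \ref{xray}. By induction all moments vanish, so $F=0$.

(b) Write $\beta=f\,dx_1+\alpha$, where $\alpha$ is a 1-form on $M_0$ depending on $x_1$. Suppose that the moments of $f$ and $\alpha$ of order less than $k$ vanish. As in (a),
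\[
\int\bigl(\mu_kf(\gamma)+i\mu_k\alpha(\dot\gamma)\bigr)\,dr=0
\]
for almost every $\gamma$. Hence $\mu_kf=0$ and $\mu_k\alpha=d\sigma$ with $\sigma\in H^1_0(M_0)$. Since $d\sigma$ is bounded and vanishes near $\partial M_0$, the function $\sigma$ is Lipschitz and vanishes near $\partial M_0$.

Choose $\eta\in C_c^\infty(\R)$ with $\int t^j\eta(t)\,dt=\delta_{jk}$ for $0\leq j\leq k$, and put $P=\eta(x_1)\sigma(x')$. All moments of order at most $k$ of
\[
\beta-dP=(f-\eta'\sigma)\,dx_1+(\alpha-\eta\,d\sigma)
\]
vanish. This form still satisfies the hypothesis, because $(dP)_{\bar z}=\dbar P$ and $P$ has compact support.

By induction, for every $k$ the distribution $d\beta$ is the differential of a compactly supported form whose moments vanish up to order $k$. So the coefficients of $d\beta$ annihilate $x_1^k\varphi(x')$ for every $k$ and every test function $\varphi$. As $d\beta$ has compact support, $d\beta=0$. Since $N$ is diffeomorphic to $\R^n$, we get $\beta=dp$, where $p$ is Lipschitz and constant outside a compact set. Subtract this constant.
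\end{proof}

\subsection{The magnetic field}
We return to $\beta=\B1-\B2$. Fix $\omega$. By Proposition \ref{exterior}, for almost every $\theta$ the continuous function $\Phi(\cdot,\theta)$ takes values in $2\pi\mathbb Z$ outside a large disc. It tends to $0$ at infinity, so it vanishes outside that disc. Therefore
\[
\int_{\CC}\beta_{\bar z}\,z^k\,dx_1\,dr=\int_{\CC}z^k\,\dbar\Phi\,dx_1\,dr=0,\qquad k\geq0.
\]
Lemma \ref{moments}(b) gives $\beta=dp$ with $p$ compactly supported in $N$. In particular, $p$ is smooth on $M$ and $d\B1=d\B2$.

Moreover, $\Phi=T\dbar p=p$ almost everywhere. By Proposition \ref{exterior} and the continuity of $p$, we have $e^{ip}=1$ on $N\setminus M$, and hence on $\partial M$.

\subsection{The electric potential}
By Lemma \ref{gauge} we may replace $\B2$ by $\B2+dp$, and so assume that $\B1=\B2$. Then \eqref{id} reads $\int_M(\q1-\q2)uv\,dV=0$. Insert the solutions \eqref{pair}, with $A^{(1)}=A^{(2)}$ and $H=z^kb(\theta)$, where $b\in C_c^\infty(\Theta)$. Letting $\tau\to\infty$, we obtain
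\[
\int_Mc\,(\q1-\q2)\,z^k\,b(\theta)\,dx_1\,dr\,d\theta=0
\]
for all $\omega$, $k$ and $b$. Lemma \ref{moments}(a), applied to $c(\q1-\q2)$ extended by zero, gives $\q1=\q2$. This proves Theorem \ref{main}.\qed

\begin{remark}\label{noboundary}
Theorem \ref{main} remains true without the assumption that $\B1=\B2$ on $\partial M$. Indeed, Lemma \ref{gauge}, with $p=0$ and $\partial_\nu p=\beta(\nu)$ on $\partial M$, lets us assume that $\beta(\nu)=0$. The assumption is then needed only for \eqref{key}. So it suffices to choose $u$ in \eqref{pair} with $\|e^{-\tau x_1}du\|=O(\tau)$.

Extend $c$ smoothly, $\B1$ by $A^{(1)}$, and $\q1$ by zero. Each function $H$ that we used is smooth and satisfies $\dbar H=0$ near $M$. Take $0\leq\vartheta\in C_c^\infty(\Gamma_D)$ with $\vartheta>0$ on $\partial_+M$. Let $\Omega\supset M$ be obtained by moving each $x\in\partial M$ a distance $\varepsilon\vartheta(x)$ along the outer normal. For small $\varepsilon$, the amplitude $a_1$ is defined on $\Omega$, and $0$ is not a Dirichlet eigenvalue of $\cL_{\B1,\q1}$ on $\Omega$. To see the latter, pull the operator back to $M$ by diffeomorphisms that tend smoothly to the identity as $\varepsilon\to0$. The potentials converge in $L^n$, so the operators $H^2\cap H^1_0\to L^2$ converge in norm to an invertible one.

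The boundary $\partial\Omega$ meets $M$ only at the zeros of $\vartheta$. There it is tangent to $\partial M$, and $\partial_\nu x_1<0$. Hence $\partial_+\Omega$ is disjoint from $M$. Choose a smooth $\chi_0\geq0$ that equals $1$ on $M$ and vanishes on a neighbourhood $\Gamma$ of $\partial_+\Omega$ in $\partial\Omega$. Construct $u$ by Proposition \ref{cgo} on $\Omega$ with this $\Gamma$. It vanishes on $\{\vartheta=0\}$, so $u|_M\in\cS_{\B1,\q1}(\Gamma_D)$. Lemma \ref{cacc} on $\Omega$, with $\chi=\chi_0e^{-\tau x_1}$, gives the required bound.
\end{remark}

\end{document}
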